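\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amsfonts,amssymb}

\newcommand{\ff}{{\mathbb F}}
\newcommand{\avg}{{\mathbb E}}
\newcommand{\dist}{d_\mathrm{H}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\DeclareMathOperator{\wt}{wt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Second-Order Limits of Update-Efficiency\\ for Capacity Approaching Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When coded data is stored and later modified, each changed message bit forces some coded symbols to be rewritten. Mazumdar, Chandar and Wornell showed that, for reliable codes of positive rate, this number is logarithmic in the length over the binary symmetric channel and, for linear codes, over the binary erasure channel.

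We determine the optimal number to second order, for unrestricted codes, on every discrete memoryless channel whose zero-error capacity is zero. For $k$ message bits, any positive rate below capacity and any fixed error probability in $(0,1/2)$, it equals $(\ln k-\kappa\ln\ln k)/D+O(\ln\ln\ln k)$. Here $D$ is the largest Chernoff information between two inputs, and $\kappa\in\{0,\frac12,1,\frac32\}$ is read off from the channel matrix.

For linear codes over the binary erasure and binary symmetric channels we find the optimum up to an additive constant. Linear codes attain the optimal second-order term on the symmetric channel. On the erasure channel they need order $\ln\ln k$ more updates than nonlinear codes.
\end{abstract}

\begin{IEEEkeywords}
error-control coding, update-efficient codes, nonlinear codes, low-density generator matrix codes, second-order asymptotics
\end{IEEEkeywords}

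\section{Introduction}

A storage system that protects its contents with a code pays for the protection whenever the contents change, because every coded symbol affected by the change has to be written again. The \emph{update-efficiency} of a code is the largest number of symbols affected by one message bit. This paper asks how small that number can be when the symbols are subject to independent random noise.

\subsection{Update-Efficiency}

Capacity-achieving codes of length $n$ with update-efficiency $O(\log n)$ for the binary erasure channel (BEC) were given in \cite{ASV}; see also \cite{RVBS,AD}. Our starting point is the work of Mazumdar, Chandar and Wornell \cite{MCW}. For codes with $k$ message bits, positive rate and vanishing error probability, they proved that the update-efficiency is at least
\[
(1-o(1))\frac{\ln k}{2\ln(1/p)}\qquad\text{and}\qquad (1-o(1))\frac{\ln k}{\ln((1-p)/p)}.
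\]
The first bound is for linear codes over BEC($p$). The second is for all codes over the binary symmetric channel BSC($p$). They conjectured that a logarithmic bound also holds for nonlinear codes over the BEC. They also constructed codes with logarithmic update-efficiency for both channels, with a constant that grows without bound as the rate approaches capacity.

Later work on sparse generator matrices bounds the bit error rate of a linear code in terms of its row weights \cite{MHB}, and bounds the block error rate over the Gaussian channel using rows with disjoint supports \cite{WMM}. The capacity-achieving codes of \cite{PMP} control the column weights instead.

\subsection{The Second-Order Term}

Our main result, Theorem~\ref{thm:main}, is that the best update-efficiency is
\[
\frac{\ln k-\kappa\ln\ln k}{D}+O(\ln\ln\ln k),
\]
where $D$ and $\kappa$ depend on the channel and not on the rate. The leading term already confirms the conjecture of \cite{MCW} and raises both of its lower bounds by a factor of at least two. Most of our work goes into the second term, which has the following meaning.

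Repeat each message bit $t$ times, and consider the entropy of the message given the channel output. If the channel matrix has no zero entry, then reliable codes with update-efficiency $t$ begin to exist, up to the stated error in $t$, when this entropy falls to a constant. If the matrix has a zero entry, they begin to exist as soon as it falls to $\ln k$. In both cases they exist at all rates below capacity.

Linear codes cannot exploit the zero entries of the BEC. We prove that on a symmetric channel no linear code is more reliable than the repetition code with the same row weights. This separates linear from nonlinear codes on the BEC.

\subsection{Methods and Their Sources}

Like \cite{MCW}, the converse compares a message with its $k$ neighbors. We enlarge the decoding regions to obtain lists, in the manner of the blowing-up method \cite{AGK}, and apply Han's inequality \cite{Han} to the lists. On its own this misses $\kappa$ by one. To recover the loss we show that the updates in a reliable code are spread over many coordinates, and that planting a confusing noise pattern on such a spread set barely moves the output away from its decoding region. Planting is used in a similar spirit in the proof of the spread lemma in \cite{MNSZ}. Our split into low and high degrees with logarithmic weights is modeled on \cite{KKL,Tal}.

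The construction stores thresholds of sparse sums of message bits. Sparse majority functions were used in \cite{RP} to improve on the bit error curves of systematic linear codes over the BEC. Its last stage is pulse-position modulation, as in \cite{Ver} and in the zero-rate example of \cite{MCW}.

\subsection{Organization}

Section~\ref{sec:def} defines the channel parameters and states the results. Section~\ref{sec:two} estimates how well two words can be told apart. Section~\ref{sec:exist} constructs the codes, and Section~\ref{sec:conv} proves the converses, first for linear and then for general codes. Section~\ref{sec:conc} lists what remains open.

\section{Definitions and Notation}\label{sec:def}

Let $W$ be a memoryless channel with finite alphabets $\cX$ and $\cY$, in which every output letter can occur. We write $W_a$ for the output distribution of a letter $a$, and $W_x$ for that of a word $x$. The smallest nonzero entry of $W$ is $\eta$. Hamming distance is $\dist$, and $e_1,\dots,e_k$ are the unit vectors of $\ff_2^k$. The letters $c$ and $C$ denote positive constants that may change from line to line. They may depend on the channel and other fixed parameters, but not on $k$ or $t$. In asymptotic statements $k$ is taken to be large.

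\begin{definition}
An encoder $\phi:\ff_2^k\to\cX^n$ has \emph{update-efficiency} $t$ if $\dist(\phi(m),\phi(m+e_i))\le t$ for all $m$ and $i$. Let $t^*(k,R,\epsilon)$ be the least $t$ for which some such encoder with $n\le k/R$ can be decoded with error probability at most $\epsilon$, the message being uniform. For $\cX=\ff_2$, let $t^*_{\rm lin}(k,R,\epsilon)$ be the same quantity for linear $\phi$.
\end{definition}

For $a,b\in\cX$ and $0\le s\le1$, put
\[
g_{ab}(s)=\sum_{y:\,W_a(y)W_b(y)>0}W_a(y)^{1-s}W_b(y)^s,\qquad Z=\min_{a,b,s}g_{ab}(s),\qquad D=\ln\frac1Z .
\]
We assume throughout that $0<Z<1$. This says that the capacity is positive and that any two inputs have a common output, so that the zero-error capacity is zero.

Call $(a,b,s)$ \emph{optimal} if $g_{ab}(s)=Z$. For such a triple, consider $L=\ln(W_b/W_a)$ as a random variable on the common support of $W_a$ and $W_b$, under the distribution $W_a^{1-s}W_b^s/Z$. Its mean is $g'_{ab}(s)/Z$, which is zero if $0<s<1$.

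\begin{definition}
The \emph{index} of an optimal triple is
\[
\begin{cases}
-1/2&\text{if } L\not\equiv0 \text{ and } 0<s<1,\\
0&\text{if } L\equiv0,\\
1/2&\text{if } L\not\equiv0,\ s\in\{0,1\} \text{ and } \avg L=0,\\
1&\text{if } \avg L\ne0.
\end{cases}
\]
Let $\alpha$ be the least index of an optimal triple. Let $\theta=1$ if $W$ has a zero entry and $\theta=0$ otherwise. Finally, let $\kappa=\theta-\alpha$.
\end{definition}

If $\theta=0$, then $g_{ab}(0)=g_{ab}(1)=1$ for all $a,b$, so $\alpha=-1/2$. Hence $\kappa\in\{0,\frac12,1,\frac32\}$. All four values occur:
\begin{center}
\begin{tabular}{l|cccc}
channel & $Z$ & $\theta$ & $\alpha$ & $\kappa$\\ \hline
Z-channel with crossover probability $p$ & $p$ & $1$ & $1$ & $0$\\
BSC($p$) & $2\sqrt{p(1-p)}$ & $0$ & $-1/2$ & $1/2$\\
BEC($p$) & $p$ & $1$ & $0$ & $1$\\
noiseless or BSC($p$), by a fair coin seen at the output & $\sqrt{p(1-p)}$ & $1$ & $-1/2$ & $3/2$
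\end{tabular}
\end{center}

\begin{theorem}\label{thm:main}
For every positive $R$ below the capacity of $W$ and every $0<\epsilon<1/2$,
\[
t^*(k,R,\epsilon)=\frac{\ln k-\kappa\ln\ln k}{D}+O(\ln\ln\ln k).
\]
\end{theorem}

\begin{theorem}\label{thm:lin}
Let $W$ be a BEC or a BSC. For every positive $R$ below capacity and every $0<\epsilon<1$,
\[
t^*_{\rm lin}(k,R,\epsilon)=\frac{\ln k+\alpha\ln\ln k}{D}+O(1).
\]
\end{theorem}

Theorem~\ref{thm:main} follows from Theorems~\ref{thm:exist} and~\ref{thm:conv} below, and Theorem~\ref{thm:lin} from Theorems~\ref{thm:exist} and~\ref{thm:rep}.

\section{Distinguishing two words}\label{sec:two}

For $u,v>0$ define
\[
\psi_0(u,v)=\min(u,v),\qquad \psi_1(u,v)=u\ln\Big(1+\frac vu\Big)+v\ln\Big(1+\frac uv\Big),
\]
and let both vanish when $uv=0$. Both functions are homogeneous of degree one. Since $\psi_1(u,v)$ is $u+v$ times the binary entropy of $u/(u+v)$ in nats,
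\begin{equation}\label{eq:psi}
\psi_1\ge(2\ln2)\,\psi_0,\qquad \psi_1(u,v)\asymp\psi_0(u,v)\big(1+|\ln(v/u)|\big),
\end{equation}
where $\asymp$ means equality up to constant factors. For words $x,x'$ and $\beta\in\{0,1\}$, put
\[
\Psi_\beta(x,x')=\sum_y\psi_\beta(W_x(y),W_{x'}(y)).
\]
The next lemma uses the classical tilting argument \cite{BR,SGB}. We give the proof because we need it uniformly over words with mixed letters.

\begin{lemma}\label{lem:two}
\begin{enumerate}
\item[(i)] If $\dist(x,x')\le t$, then $\Psi_0(x,x')\ge cZ^t/\sqrt{1+t}$.
\item[(ii)] If $\dist(x,x')\le t$ and $t$ is large, then $\Psi_1(x,x')\ge cZ^tt^{\alpha}/\ln^2t$.
\item[(iii)] If $(a,b,s)$ is optimal with index $\alpha$, the constant words of length $t$ satisfy $\Psi_1(a^t,b^t)\le CZ^t(1+t)^\alpha$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Coordinates where the words agree do not affect $\Psi_\beta$, so we may assume that the length is exactly $t$. Write $g_j=g_{x_jx'_j}$ and $G=\prod_jg_j\ge Z^t$. Let $\avg_s$ denote expectation under the product distribution $W_x^{1-s}W_{x'}^s/G(s)$ on the common support. The log-likelihood ratio $L=\ln(W_{x'}/W_x)$ is a sum of independent terms $L_j$ with $|L_j|\le\ln(1/\eta)$ and $\avg_sL_j=g_j'(s)/g_j(s)$. For every $s$,
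\begin{equation}\label{eq:tilt}
\Psi_0=G(s)\,\avg_s\min(e^{-sL},e^{(1-s)L}),\qquad
\Psi_1\asymp G(s)\,\avg_s\big[(1+|L|)\min(e^{-sL},e^{(1-s)L})\big].
\end{equation}
We use the Berry--Esseen theorem \cite[Ch.~XVI]{Fel} in this form: the distribution function of a sum of independent, uniformly bounded terms with total variance $\sigma^2$ is within $C/\sigma$ of the normal one with the same mean and variance.

Let $v$ be the number of $j$ with $L_j\not\equiv0$. For a large enough constant $K$, the event $|L-\avg_sL|\le K$ has probability at least $c/\sqrt{1+v}$. This follows from Chebyshev's inequality if $\sigma\le K/2$ and from Berry--Esseen otherwise. Take $s$ to minimize $G$. Then $\avg_sL$ is zero if $0<s<1$, nonnegative if $s=0$ and nonpositive if $s=1$. In each case the minimum in \eqref{eq:tilt} is at least $e^{-K}$ on this event. Thus
\begin{equation}\label{eq:general}
\Psi_1\ge\Psi_0\ge c\min G/\sqrt{1+v}.
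\end{equation}
This proves (i), and also (ii) when $\alpha=-1/2$.

Suppose that $\alpha\ge0$. Exchanging the words if necessary, assume that $G$ has a minimizer in $[0,1/2]$. Call $j$ \emph{tight} if $g_j(0)=Z$. If $g_j(s)=Z$ for some $0<s\le1/2$, then $L_j\equiv0$ because $\alpha\ge0$, so $g_j$ is constant and $j$ is tight. Hence $\min G\ge Z^te^{cu}$, where $u$ counts the coordinates that are not tight. If $u\ge C\ln t$ for a large $C$, then \eqref{eq:general} gives (ii). So let $u=O(\ln t)$. If $v\le\ln^4t$, then some tight $j$ has $L_j\equiv0$. In that case $\alpha=0$, and \eqref{eq:general} again gives (ii).

If $v>\ln^4t$, apply \eqref{eq:tilt} with $s=0$. There are at least $v/2$ tight coordinates with $L_j\not\equiv0$. Each has nonnegative mean, and either its mean or its variance is at least $c$. The coordinates that are not tight contribute $O(\ln t)=o(\sqrt v)$ to $L$. By Chebyshev or Berry--Esseen, $L\ge c\sqrt v$ with probability at least $c$, so $\Psi_1\ge cZ^t\sqrt v$. This settles $\alpha=0$. If $\alpha=1/2$, every tight coordinate has $L_j\not\equiv0$, so $v\ge t/2$ and we are done. If $\alpha=1$, every tight coordinate has mean at least $c$, so $L\ge ct$ with probability at least $c$. This proves (ii).

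For (iii), use \eqref{eq:tilt} with the given $s$, so that $G(s)=Z^t$. If $\alpha\ge0$, the expectation is at most $1+\avg_s|L|\le C(1+t)^\alpha$. If $\alpha=-1/2$, the integrand decays exponentially in $|L|$, and by Berry--Esseen each unit interval has probability at most $C/\sqrt{1+t}$.
\end{IEEEproof}

\section{Existence of optimal codes}\label{sec:exist}

\begin{theorem}\label{thm:exist}
Let $R>0$ be below the capacity of $W$. There are codes with $n\le k/R$, error probability $o(1)$ and update-efficiency at most $(\ln k-\kappa\ln\ln k)/D+O(\ln\ln\ln k)$. Over a BEC or a BSC, for each $\epsilon>0$, there are linear codes with $n\le k/R$, error probability at most $\epsilon$ and update-efficiency at most $(\ln k+\alpha\ln\ln k)/D+O(1)$.
\end{theorem}

We describe a random code and prove the theorem after two lemmas. Fix an optimal triple $(a,b,s)$ of index $\alpha$, naming the letters so that $s\ge1/2$. Put $\zeta=g_{ab}(1/2)$. By Cauchy--Schwarz,
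\begin{equation}\label{eq:zeta}
\zeta^2\le g_{ab}(s)g_{ab}(1-s)\le Z .
\end{equation}
Fix $R'$ between $R$ and the capacity, then a large constant $B$, and then a small constant $\delta$. Let $r=(1+o(1))(\ln k)/D$ be an integer, to be chosen later. A codeword has up to three parts.

\emph{Part 1.} Cut the message into blocks of constant length. Encode each with a fixed block code of rate at least $R'$ and error probability at most $\delta/4$. With probability $1-o(1)$, this part yields an estimate within distance $\delta k/2$ of the message. An update changes $O(1)$ of its symbols.

\emph{Part 2.} For $\ell=1,\dots,r$, let $v_\ell=B\ell^2$ and $N_\ell=\lceil k/v_\ell^3\rceil$. \emph{Table} $\ell$ assigns each of the $k$ message positions to one of $N_\ell$ buckets. All assignments are uniform and independent. The \emph{count} of a bucket is the number of ones of the message in it. For each bucket and each integer $z$ with $|z-k/(2N_\ell)|\le v_\ell^2$, store $b$ if the count exceeds $z$, and $a$ otherwise. This part has length at most $\sum_\ell6k/v_\ell\le10k/B$. An update changes at most one symbol per table. All these changes go in the same direction, which is what attains $D$ on asymmetric channels.

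\emph{Part 3}, used only if $\theta=1$. Choose $a',b',y_0$ with $W_{a'}(y_0)=0<W_{b'}(y_0)$, and a uniformly random function $h$ from the messages to $\lceil\sqrt k\rceil$ slots. Each slot has $\lceil\ln\ln\ln k\rceil$ symbols. For the message $m$, fill slot $h(m)$ with $b'$ and all other slots with $a'$. With probability $1-o(1)$ the letter $y_0$ is received, and then it reveals $h(m)$. An update changes at most two slots.

For large $B$ the total length is at most $k/R$.

We now analyze Part 2. Fix a message $m$ with $|\wt(m)-k/2|\le k^{2/3}$; a fraction $1-o(1)$ of the messages qualify. For a set $I$ of positions, let $d(I)$ be the number of symbols of Part 2 that change when the bits in $I$ are flipped. Call a bucket of table $\ell$ \emph{unsafe} for $I$ if the number of ones in it outside $I$ differs from $k/(2N_\ell)$ by more than $v_\ell^2$. For $i\in I$, call $(i,\ell)$ a \emph{fault} if the bucket of $i$ in table $\ell$ is unsafe or contains a smaller element of $I$. A safe bucket with exactly one element of $I$ contributes one changed symbol. So a table with $f$ faults contributes at least $|I|-2f$ to $d(I)$.

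\begin{lemma}\label{lem:fault}
Let $|I|=w$ and $\gamma_\ell=w/N_\ell+2e^{-v_\ell/16}$. Any given set $F$ of pairs consists entirely of faults with probability at most $\prod_{(i,\ell)\in F}\gamma_\ell$. Consequently, for $K\ge1$, the number $f$ of faults in any given collection of tables satisfies $\avg K^f\le\prod_\ell(1+K\gamma_\ell)^w$, the product being over that collection.
\end{lemma}

\begin{IEEEproof}
The tables are independent, so consider one and drop the subscript. We may assume that $w\le N$. The number $X$ of ones outside $I$ in a bucket has mean $\mu\le v^3$, and $|\mu-k/(2N)|\le2$. An unsafe bucket therefore has $|X-\mu|\ge v^2/2$. For $j$ distinct buckets and any $\lambda_1,\dots,\lambda_j\in\{\pm1/(4v)\}$, the multinomial generating function gives
\[
\avg\exp\sum_u\lambda_u(X_u-\mu)\le\exp\Big(\mu\sum_u(e^{\lambda_u}-1-\lambda_u)\Big)\le e^{jv/16}.
\]
By Markov's inequality and a union bound over the signs, all $j$ buckets are unsafe with probability at most $(2e^{-v/16})^j$.

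The elements of $I$ are placed independently of these counts. Place them in increasing order. Given the past, each lands in an occupied bucket with probability at most $w/N$, and those that do not lie in distinct buckets. Summing over which pairs of $F$ are of each kind proves the first claim. The second follows by expanding $K^f=\sum_F(K-1)^{|F|}$ over the sets $F$ of faults.
\end{IEEEproof}

Send $m$. Let $\Lambda_I$ be the likelihood of the output of Part 2 under the message with $I$ flipped, divided by its likelihood under $m$.

\begin{lemma}\label{lem:post}
Let $\chi=1$ if $\zeta^2<Z$, and $\chi=\ln\ln k$ otherwise. Uniformly in $m$ and $z\ge1/2$,
\[
\Pr\Big(\ln\sum_{|I|\le\delta k}\Lambda_I>z\Big)\le\frac{C\chi\,kZ^rr^\alpha}{z}+o(1).
\]
\end{lemma}

\begin{IEEEproof}
Given the tables, $\avg\sqrt{\Lambda_I}=\zeta^{d(I)}$.

\emph{Large sets.} Let $k^{2/3}<w\le\delta k$, $x=k/w$ and $\ell_w=\min(r,\lfloor x^{1/7}\rfloor)$. For $\ell\le\ell_w$ we have $\gamma_\ell\le B^3\delta^{1/7}+2e^{-B/16}$. Choose $B$ and then $\delta$ so that this makes $1+\gamma_\ell\zeta^{-2}\le\zeta^{-0.1}$. Applying Lemma~\ref{lem:fault} to the first $\ell_w$ tables,
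\[
\sum_{|I|=w}\avg\zeta^{d(I)}\le\big(exZ^{0.45\ell_w}\big)^w\le2^{-w}.
\]
If $\ell_w=r$, the last step holds because $x\le k^{1/3}$ and $Z^r=k^{-1+o(1)}$. Otherwise it holds because $x\ge1/\delta$ and $\delta$ is small. The square root is subadditive, so with probability $1-o(1)$ the large sets contribute at most $1/4$ to the sum.

\emph{Reduction to connected sets.} Join two positions if they share a bucket in some table. Let $\cG$ be the event that this graph has maximum degree at most $\ln^8k$, and that
\[
d(I)\ge|I|\,(r-r^{2/3}-10)\qquad\text{whenever } |I|\le k^{2/3}.
\]
Then $\Pr(\cG)=1-o(1)$. Indeed, by the Chernoff bound all buckets have size $O(\ln^6k)$ with probability $1-o(1)$. Also $\gamma_\ell\le k^{-1/4}$ when $w\le k^{2/3}$ and $\ell>r^{2/3}$. So a given $w$-set has $5w$ or more faults in these tables with probability at most $\binom{wr}{5w}k^{-5w/4}\le(r^5k^{-5/4})^w$, and a union bound applies.

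Different components of $I$ touch different buckets, so $\Lambda_I$ is the product of the ratios of its components. Partition the connected sets of size at most $k^{2/3}$ into classes $\cK$, such that the sets in each class have a common element. Then
\begin{equation}\label{eq:classes}
\ln\sum_{|I|\le k^{2/3}}\Lambda_I\le\sum_\cK\ln\Big(1+\sum_{I\in\cK}\Lambda_I\Big).
\end{equation}
By Markov's inequality it suffices to show that the right side, restricted to $\cG$, has expectation at most $C\chi kZ^rr^\alpha+o(1)$. Each set forms its own class, except in the last case below.

\emph{Single positions.} If $\{i\}$ has $f$ faults, flipping it changes $r-f$ symbols in one direction. By Lemma~\ref{lem:two}(iii) and Lemma~\ref{lem:fault},
\[
\avg\ln(1+\Lambda_{\{i\}})\le\avg\Psi_1(a^{r-f},b^{r-f})\le CZ^rr^\alpha\,\avg\big[Z^{-f}(1+f)\big]\le CZ^rr^\alpha,
\]
since $\sum_\ell\gamma_\ell=O(1)$ for $w=1$.

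\emph{Larger connected sets.} On $\cG$ there are at most $k(\ln^8k)^{2w}$ connected sets of size $w$. As $\ln(1+x)\le\sqrt x$, they contribute at most $k(\zeta^rk^{o(1)})^w$. By \eqref{eq:zeta}, $\zeta^r\le k^{-1/2+o(1)}$, so the sum over $w\ge3$ is $o(1)$. If $\zeta^2<Z$, the term $w=2$ is also $o(1)$, and the proof is complete.

\emph{Pairs when $\zeta^2=Z$.} Equality in \eqref{eq:zeta} forces $g_{ab}(1-s)=1$ and $s>1/2$, and it forces $W_b/W_a$ to be constant on the common support. Hence $s=1$, $\alpha=1$, and $W_b=ZW_a$ on the whole support of $W_a$.

A connected pair with equal message bits changes symbols in one direction only. On $\cG$ it contributes $k^{-2+o(1)}$ by Lemma~\ref{lem:two}(iii), and there are at most $k^{1+o(1)}$ such pairs. The expected number of pairs sharing a bucket in two or more tables is $k^{o(1)}$, and on $\cG$ each contributes at most $k^{-1+o(1)}$. Both kinds are negligible.

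Each remaining pair $\{i,i'\}$ has $m_i=1$ and $m_{i'}=0$, and shares a bucket in exactly one table $\ell$. Group these pairs into classes by $(i,\ell)$, and fix one class. Let $f_j$ be the number of faults of $\{j\}$ outside table $\ell$. Flipping the pair leaves table $\ell$ unchanged. Elsewhere it turns $r-1-f_i$ symbols from $b$ to $a$, the same symbols for every $i'$, and $r-1-f_{i'}$ symbols from $a$ to $b$. All ratios in the class vanish unless the former symbols are all received in the support of $W_a$, which has probability $Z^{r-1-f_i}$. In that case $\Lambda_{\{i,i'\}}=Z^{f_i-f_{i'}}\le Z^{-f_{i'}}$.

Let $U=\sum Z^{-f_{i'}}$, summed over all $i'\ne i$ in the bucket of $i$ in table $\ell$. That table is independent of the $f_{i'}$, so $\avg U\le Cv_\ell^3$. By Cauchy--Schwarz and the concavity of $\ln^2(e+x)$ for $x\ge0$, the class contributes at most
\[
Z^{r-1}\,\avg\big[Z^{-f_i}\ln(1+U)\big]\le CZ^r\ln(e+\avg U)\le CZ^r\ln\ln k .
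\]
There are at most $kr=kr^\alpha$ such classes.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:exist}]
The decoder considers the messages within distance $\delta k/2$ of the estimate from Part 1. It gives them weights that are proportional to their likelihoods in Part 2 and sum to one. If the true message is among them, its weight is at least $1/\sum_{|I|\le\delta k}\Lambda_I$. Take
\[
r=\big\lceil(\ln k-\kappa\ln\ln k+2\ln\ln\ln k)/D\big\rceil,
\]
so that $\chi kZ^rr^\alpha=o((\ln k)^\theta)$.

If $\theta=0$, Lemma~\ref{lem:post} with $z=1/2$ shows that the true message has weight above $1/2$ with probability $1-o(1)$. If $\theta=1$, take $z=\frac14\ln k$. With probability $1-o(1)$ the true message is then among the at most $k^{1/4}$ messages of weight at least $k^{-1/4}$. The value $h(m)$ singles it out except with probability $k^{-1/4}$. In both cases some choice of the tables and of $h$ has error probability $o(1)$, and every choice has update-efficiency $r+O(\ln\ln\ln k)$.

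For the linear codes, use a linear block code in Part 1 \cite[Sec.~6.2]{Gal}, store only the parity of each bucket in Part 2, and omit Part 3. Every bucket now counts as safe. By symmetry the directions of the changes are irrelevant, and $\zeta=Z$. So the proof of Lemma~\ref{lem:post} applies with $\chi=1$. Take $z=1/2$ and $r=\lceil(\ln k+\alpha\ln\ln k)/D\rceil+K$, with $K$ a large enough integer depending on $\epsilon$.
\end{IEEEproof}

\section{Impossibility results}\label{sec:conv}

\subsection{Linear codes}

For linear codes there is an exact bound at every length. A binary-input channel is \emph{symmetric} if an involution of $\cY$ exchanges $W_0$ and $W_1$. The proof separates shared coordinates one at a time, as in the proof of the van den Berg--Kesten inequality \cite{BK}.

\begin{theorem}\label{thm:rep}
Over a symmetric binary-input channel, a linear encoder whose generator matrix has row weights $t_1,\dots,t_k$ is decoded correctly with probability at most
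\[
\prod_{i=1}^k\Big(1-\tfrac12\Psi_0(0^{t_i},1^{t_i})\Big).
\]
The code that repeats the $i$th bit $t_i$ times attains this bound.
\end{theorem}

\begin{IEEEproof}
The best probability of correct decoding is $2^{-k}\sum_y\max_mW_{\phi(m)}(y)$. Zero columns may be deleted. We show that this probability does not decrease when a column with support $T$ is replaced by the unit columns $e_i$, $i\in T$.

Fix the outputs of all other columns, and let $\pi(m)$ be their likelihood. For $x\in\ff_2$, let $m^x$ maximize $\pi$ subject to $\sum_{i\in T}m_i=x$. Before the replacement, the sum over the remaining output is
\[
\sum_{y\in\cY}\max_{x\in\ff_2}\pi(m^x)W_x(y).
\]
Choose $i\in T$ with $m^0_i\ne m^1_i$. After the replacement, restrict the maximum to $m^0$ and $m^1$, and move inside it the sums over all new outputs except that of column $e_i$. This gives the lower bound $\sum_y\max_x\pi(m^x)W_{m^x_i}(y)$, which equals the display by symmetry.

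Replacing every column preserves the row weights and produces the repetition code. Its $i$th bit is decoded wrongly with probability $\frac12\Psi_0(0^{t_i},1^{t_i})$, independently of the others.
\end{IEEEproof}

Thus a linear code with update-efficiency $t$ and error probability at most $\epsilon$ has $k\Psi_0(0^t,1^t)\le2\ln\frac1{1-\epsilon}$. For BEC($p$) we have $\Psi_0(0^t,1^t)=p^t$, and for the BSC Lemma~\ref{lem:two}(i) applies. This gives the lower bound in Theorem~\ref{thm:lin}.

\begin{remark}
Over the BEC, at the update-efficiency where the nonlinear codes of Theorem~\ref{thm:exist} succeed with probability $1-o(1)$, every linear code of any length succeeds with probability at most $\exp(-(\ln k)^{1-o(1)})$.
\end{remark}

\subsection{General codes}

\begin{theorem}\label{thm:conv}
Fix $A\ge1$ and $\epsilon<1/2$. Let $\phi:\ff_2^k\to\cX^n$ have update-efficiency $t$ and length $n\le k^A$.
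\begin{enumerate}
\item[(a)] If $Dt\le\ln k-\kappa\ln\ln k-8\ln\ln\ln k$ and $k$ is large, every decoder has error probability greater than $\epsilon$.
\item[(b)] If $Dt\le\ln k-(\kappa+1)\ln\ln k-3\ln\ln\ln k$, every decoder has error probability $1-o(1)$.
\end{enumerate}
\end{theorem}

The proof follows three lemmas. We may take $t$ to be the largest integer allowed, so that $t\asymp\ln k$ and $kZ^t\ge1$. Write $\Gamma=\ln\ln k$ and $W_m=W_{\phi(m)}$. Let $\cD_m\subseteq\cY^n$ be disjoint decoding regions, and put $P_m=W_m(\cD_m)$. Define
\[
S_i(m)=\{j:\phi_j(m)\ne\phi_j(m+e_i)\},\qquad q_j(m)=\frac1k\,|\{i:j\in S_i(m)\}| .
\]
We regard the messages as the vertices of the $k$-cube. The first lemma says that a short list cannot carry much confusion between neighbors.

\begin{lemma}\label{lem:count}
Let $V_m$, $m\in\ff_2^k$, be distributions on $\cY^n$. For each $y$, let $\cL(y)$ be a set of at most $N$ messages, where $N\ge2$. For $\beta\in\{0,1\}$,
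\[
2^{-k}\sum_y\sum_{m\in\cL(y)}\sum_{i=1}^k\psi_\beta(V_m(y),V_{m+e_i}(y))\le C\ln(k^\beta N).
\]
Moreover, the edges of the cube within any set of at most $N$ messages can be oriented so that all out-degrees are at most $\log_2N$.
\end{lemma}

\begin{IEEEproof}
Let $v_m\ge0$ be weights, and let $X$ be distributed on a set $M$ of messages in proportion to them. The chain rule gives Han's inequality $\sum_iH(X_i\mid X_j,\,j\ne i)\le H(X)\le\ln|M|$. Written out, it reads
\begin{equation}\label{eq:han}
\sum_{\text{edges }\{m,m'\}\subseteq M}\psi_1(v_m,v_{m'})\le\ln|M|\sum_{m\in M}v_m .
\end{equation}
Take $v_m=V_m(y)$, and note that $\sum_y\sum_mV_m(y)=2^k$. For $\beta=1$, let $M$ consist of $\cL(y)$ and all its neighbors. Then $|M|\le(k+1)N$, and we sum \eqref{eq:han} over $y$.

For $\beta=0$, let $M$ consist of $\cL(y)$ and the messages with at least two neighbors in it. Two vertices have at most two common neighbors, so $|M|\le N^2$. The edges inside $M$ are handled by \eqref{eq:psi} and \eqref{eq:han}. Each $m'\notin M$ lies on at most one edge to $\cL(y)$, and that edge contributes at most $v_{m'}$.

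Finally, \eqref{eq:han} with $v\equiv1$ shows that every set $M$ has a vertex with at most $\log_2|M|$ neighbors in $M$. Direct its edges outward, delete it, and repeat.
\end{IEEEproof}

The second lemma says that, at decodable messages, an update touches few heavily shared coordinates. The idea is to randomize the encoder. This suppresses the shared coordinates, and if there were many of them, neighbors would become too confusable for Lemma~\ref{lem:count}.

\begin{lemma}\label{lem:spread}
For uniform $m$ and all $0<q\le1$,
\[
\avg\Big[P_m\sum_{j:\,q_j(m)\ge q}q_j(m)\Big]\le C\big(\Gamma+\ln(1/q)\big).
\]
\end{lemma}

\begin{IEEEproof}
Put $\sigma=2^{|\cX|+2}/q$ and $\rho=\sigma/k$. If $\rho>1/2$, the bound $\sum_jq_j(m)\le t$ suffices. Otherwise let $\xi\in\ff_2^k$ have independent Bernoulli($\rho$) entries, and let $\lambda_{m,j}$ be the law of $\phi_j(m+\xi)$. Let $V_m$ be the output distribution when the input symbols are drawn \emph{independently} from $\lambda_{m,1},\dots,\lambda_{m,n}$. For given $m$ and $i$, define
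\[
\tau_j=\|\lambda_{m,j}-\lambda_{m+e_i,j}\|_{\rm TV},\qquad \pi_j=\Pr\big(j\in S_i(m+\xi)\big),\qquad F(m,i)=\sum_j(\pi_j-\tau_j^2).
\]
Then $\tau_j\le\pi_j$ and $\sum_j\pi_j\le t$. Let $\bar P_m$ be the largest value of $P_{m^*}$ over $\dist(m,m^*)\le\sigma t$. With $c_1=(1-Z)^2/2$, we first show that for uniform $m$ and $i$,
\begin{equation}\label{eq:F}
\avg\big[\bar P_m\,e^{c_1F(m,i)}\big]\le\sigma\ln^4k .
\end{equation}

Let $\cL(y)$ be the set of $m$ for which some $m^*$ satisfies $\dist(m,m^*)\le\sigma t$ and $\dist(y,\cD_{m^*})\le9\sigma t^2/Z$. The regions are disjoint, so counting Hamming balls gives $\ln|\cL(y)|\le C\sigma\ln^3k$.

Fix $m$ and $i$, and let $m^*$ attain $\bar P_m$. Draw pairs $(X_j,X'_j)$, independently over $j$, with marginals $\lambda_{m,j}$ and $\lambda_{m+e_i,j}$ and with $\Pr(X_j\ne X_j')=\tau_j$. Let $u=\dist(X,X')$ and $u'=\dist(X,\phi(m))$, so that $\avg u\le t$ and $\avg u'\le\sigma t$. Pointwise,
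\[
\min(V_m,V_{m+e_i})\ge\avg\min(W_X,W_{X'}).
\]
By Lemma~\ref{lem:two}(i), the measure $\min(W_X,W_{X'})$ has mass at least $cZ^u/\sqrt{1+u}$. Once normalized, it can be coupled with $W_{m^*}$ so that the two outputs agree wherever $X$, $X'$ and $\phi(m^*)$ all agree. That excludes at most $u+u'+\sigma t^2$ coordinates. Hence, on the event
\begin{equation}\label{eq:event}
u\le4t/Z\quad\text{and}\quad u'\le4\sigma t/Z,
\end{equation}
at least a fraction $\bar P_m$ of its mass lies on $\{y:m\in\cL(y)\}$.

Now reweight the law of $(X,X')$ by $Z^u/\avg Z^u$. The result is a product law in which each pair has density at most $1/Z$ with respect to its old law. By Markov's inequality, \eqref{eq:event} has probability at least $1/2$ under it. Therefore
\[
\sum_{y:\,m\in\cL(y)}\min(V_m(y),V_{m+e_i}(y))\ge\frac{c\bar P_m}{\sqrt t}\,\avg Z^u=\frac{c\bar P_m}{\sqrt t}\prod_j\big(1-(1-Z)\tau_j\big).
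\]
For $0\le\tau\le1$ we have $\ln(1-(1-Z)\tau)\ge-D\tau+c_1\tau(1-\tau)$, because the difference is concave and vanishes at both ends. Since $D\ge c_1$, the logarithm of the product is at least
\[
-D\sum_j\pi_j+c_1\sum_j(\pi_j-\tau_j)+c_1\sum_j(\tau_j-\tau_j^2)\ge-Dt+c_1F(m,i).
\]
Lemma~\ref{lem:count} with $\beta=0$, together with $kZ^t\ge1$, now gives \eqref{eq:F}.

Next let $J$ be the number of $j\in S_i(m+\xi)$ with $\tau_j<1/2$. Then $J\le t$. Also $\avg[J\mid m,i]\le2F(m,i)$, since $\tau_j<1/2$ implies $\pi_j-\tau_j^2\ge\pi_j/2$. Put $F_0=c_1^{-1}\ln(t\sigma\ln^4k)$. By \eqref{eq:F} and Markov's inequality,
\begin{equation}\label{eq:J}
\avg[P_{m+\xi}J]\le2F_0+t\Pr(\wt(\xi)>\sigma t)+t\,\avg\big[\bar P_m\one_{F>F_0}\big]\le2F_0+2 .
\end{equation}

It remains to compare $J$ with the sum in the lemma. Fix $m$, $j$ and $T\subseteq\cX$, and put
\[
\Delta_i=\Pr(\phi_j(m+\xi)\in T\mid\xi_i=1)-\Pr(\phi_j(m+\xi)\in T\mid\xi_i=0).
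\]
Then $\lambda_{m+e_i,j}(T)-\lambda_{m,j}(T)=(1-2\rho)\Delta_i$. Bessel's inequality for the orthogonal variables $\xi_i-\rho$ gives $\rho(1-\rho)\sum_i\Delta_i^2\le1/4$. So at most $2/\rho$ indices $i$ have $|\Delta_i|\ge1/2$. Taking the union over $T$, at most $2^{|\cX|+1}/\rho=qk/2$ indices have $\tau_j\ge1/2$. Hence, if $q_j(m+\xi)\ge q$, at least half of the $i$ with $j\in S_i(m+\xi)$ have $\tau_j<1/2$. This gives
\[
\sum_{j:\,q_j(m+\xi)\ge q}q_j(m+\xi)\le2\,\avg[J\mid m,\xi].
\]
Since $m+\xi$ is uniform, the lemma follows from \eqref{eq:J}.
\end{IEEEproof}

The third lemma concerns a single message $m$. For each $i$, define the distribution
\[
\nu_{m,i}(y)=\frac{\psi_\theta(W_m(y),W_{m+e_i}(y))}{\Psi_\theta(\phi(m),\phi(m+e_i))}.
\]
It describes an output that confuses $m$ with $m+e_i$, and it is the same for both ends of the edge. It vanishes wherever $W_m$ does. By homogeneity, it is the product of $W_m$ outside $S_i(m)$ and some distribution on $S_i(m)$.

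Let $i$ be uniform, and let $Y\sim W_m$ be independent of it. Obtain $Y^*\sim\nu_{m,i}$ from $Y$ by drawing the coordinates in $S_i(m)$ afresh. If $Y\in\cD_m$, then $Y^*$ is within distance $t$ of $\cD_m$. The lemma gives a much smaller distance. Put
\[
\delta_j=\min\Big(1,\frac{\Gamma^3}{\ln(1/q_j(m))}\Big),\qquad Q_m=\sum_jq_j(m)\,\delta_j,
\]
with $\delta_j=1$ if $q_j(m)\in\{0,1\}$.

\begin{lemma}\label{lem:plant}
Let $\cE$ be an event determined by $(i,Y,Y^*)$. Suppose that $\cE$ implies $Y\in\cD_m$, and that
\begin{equation}\label{eq:density}
\Pr(\cE,\ Y^*=y)\le(\ln k)^4\,W_m(y)\qquad\text{for all } y .
\end{equation}
Then, for every $r>0$,
\[
\Pr\big(\dist(Y^*,\cD_m)\le r\big)\ge\tfrac12\Pr(\cE)^2-Q_m/r-o(1),
\]
where the $o(1)$ term depends only on $k$ and $W$.
\end{lemma}

\begin{IEEEproof}
We drop $m$ from $S_i$, $q_j$ and $\cD_m$. Norms and inner products are those of $L^2(W_m)$. Let $T$ be the Markov operator that redraws each coordinate $j$ from $W_m$ independently with probability $\delta_j$, and put $f=T\one_\cD$. Then $\avg f(Y^*)$ is the probability that $Y^*$ lies in $\cD$ after this redrawing. Given $i$, redrawing coordinates outside $S_i$ does not change the law of the result, so we may redraw only inside $S_i$. That affects $Q_m$ coordinates on average. By Markov's inequality,
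\begin{equation}\label{eq:move}
\Pr(\dist(Y^*,\cD)\le r)\ge\avg[f(Y^*)\one_\cE]-Q_m/r .
\end{equation}

We use the Efron--Stein decomposition \cite[Sec.~8.3]{OD}. Every function $h$ on a product space is an orthogonal sum $\sum_Uh_U$ over sets $U$ of coordinates, where $h_U$ depends only on $U$ and has mean zero in each coordinate of $U$. The operator $T$ multiplies $h_U$ by $\prod_{j\in U}(1-\delta_j)$. In particular $\langle h,Th\rangle\ge\langle h,1\rangle^2$.

For $z>0$, let $M=\{y\in\cD:f(y)\le z\}$. Then
\[
zW_m(M)\ge\langle\one_M,T\one_\cD\rangle\ge\langle\one_M,T\one_M\rangle\ge W_m(M)^2,
\]
so $W_m(M)\le z$. It follows that
\begin{equation}\label{eq:null}
\avg[f(Y)\one_\cE]\ge\int_0^{\Pr(\cE)}(\Pr(\cE)-z)\,dz=\tfrac12\Pr(\cE)^2 .
\end{equation}
By \eqref{eq:move} and \eqref{eq:null}, it is enough to prove that $\avg\big[|f(Y^*)-f(Y)|\one_\cE\big]=o(1)$.

Call $U$ \emph{low} if $\sum_{j\in U}\delta_j\le5\Gamma$ and $\delta_j<1$ for all $j\in U$. Let $f^{\rm lo}$ be the sum of $f_U$ over the low sets, and put $f^{\rm hi}=f-f^{\rm lo}$. Then $\|f^{\rm hi}\|_2\le e^{-5\Gamma}=(\ln k)^{-5}$. By \eqref{eq:density},
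\[
\avg\big[(|f^{\rm hi}(Y^*)|+|f^{\rm hi}(Y)|)\one_\cE\big]\le2/\ln k .
\]

For the low part, fix $i$. For nonempty $V\subseteq S_i$, let $h^V$ be the sum of $f_U$ over the low $U$ with $U\cap S_i=V$. The terms with $U\cap S_i=\emptyset$ are equal at $Y$ and $Y^*$. The function $h^V$ depends only on $V$ and the complement of $S_i$. On those coordinates the law of $Y^*$ has density at most $\eta^{-|V|}$ with respect to $W_m$. Put $K=t/\eta^2$. By Cauchy--Schwarz and $\sum_{V\subseteq S_i}t^{-|V|}\le e$,
\[
\avg\big[|f^{\rm lo}(Y^*)-f^{\rm lo}(Y)|\bigm|i\big]\le2\sum_V\eta^{-|V|}\|h^V\|_2\le2\Big(e\sum_VK^{|V|}\|h^V\|_2^2\Big)^{1/2}.
\]
By orthogonality, the average over $i$ of the last sum is
\begin{equation}\label{eq:low}
\sum_{U\text{ low}}\|f_U\|_2^2\ \avg\big[K^{|U\cap S_i|}\one_{U\cap S_i\ne\emptyset}\big].
\end{equation}
List a low set $U$ as $j_1,j_2,\dots$ in nonincreasing order of $\delta_j$. Then $\ell\,\delta_{j_\ell}\le5\Gamma$. Since $\delta_{j_\ell}<1$, this means
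\[
q_{j_\ell}=e^{-\Gamma^3/\delta_{j_\ell}}\le e^{-\ell\Gamma^2/5}.
\]
If $j_\ell$ is the last element of the list that lies in $S_i$, then $|U\cap S_i|\le\ell$. So the expectation in \eqref{eq:low} is at most
\[
\sum_\ell K^\ell q_{j_\ell}\le\sum_{\ell\ge1}\big(Ke^{-\Gamma^2/5}\big)^\ell=o(1),
\]
because $K=O(e^\Gamma)$. As $\sum_U\|f_U\|_2^2\le1$, the sum \eqref{eq:low} is $o(1)$. Jensen's inequality for the square root completes the proof.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:conv}]
It suffices to consider deterministic decoders. Fix $0<\gamma\le1/2$, and remove from each $\cD_m$ the outputs at which $m$ has posterior probability less than $\gamma$. This lowers $\avg P_m$ by at most $\gamma$.

For an integer $r\ge1$, let $\cL_r(y)=\{m:\dist(y,\cD_m)\le r\}$. The regions are disjoint, so $|\cL_r(y)|\le(n|\cY|)^r$. If $\theta=0$, changing one output letter changes a posterior probability by a factor of at most $\eta^{-2}$. In that case $|\cL_r(y)|\le\gamma^{-1}\eta^{-2r}$.

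By Lemma~\ref{lem:two}, the denominator in every $\nu_{m,i}$ is at least $\Omega=cZ^tt^\alpha/\ln^2t$. Let $p_r(m)=\Pr(\dist(Y^*,\cD_m)\le r)$. Lemma~\ref{lem:count}, with $\beta=\theta$ and $V_m=W_m$, gives
\begin{equation}\label{eq:key}
k\Omega\ \avg p_r(m)\le C\big(r(\ln k)^\theta+\ln(1/\gamma)\big).
\end{equation}

In case (b), $k\Omega\ge c(\ln k)^{\theta+1}\Gamma$. Take $r=t$ and $\gamma=1/k$. Since $p_t(m)\ge P_m$, the original decoder succeeds with probability $O(1/\Gamma)$. This proves (b).

In case (a), $k\Omega\ge c(\ln k)^\theta\Gamma^6$. Suppose that the error probability is at most $\epsilon$. Take $\gamma=(1-2\epsilon)/4$, so that $\avg P_m\ge\frac12+\gamma$ after the removal. With $r=\lceil\Gamma^5\rceil$, inequality \eqref{eq:key} gives
\begin{equation}\label{eq:small}
\avg p_r(m)=O(1/\Gamma).
\end{equation}
We contradict this by applying Lemma~\ref{lem:plant}.

First we bound $Q_m$. By Lemma~\ref{lem:spread}, the coordinates with $\ln(1/q_j)\le\Gamma^3$ contribute $O(\Gamma^3)$ to $\avg[P_mQ_m]$. For $\ell\ge1$, those with $2^{\ell-1}\Gamma^3<\ln(1/q_j)\le2^\ell\Gamma^3$ have $\delta_j\le2^{1-\ell}$, so they also contribute $O(\Gamma^3)$. A nonzero $q_j$ is at least $1/k$, so only $O(\Gamma)$ values of $\ell$ occur. Hence
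\begin{equation}\label{eq:Q}
\avg[P_mQ_m]=O(\Gamma^4).
\end{equation}

Next we choose the events. For each $y$, use Lemma~\ref{lem:count} to orient the edges inside $\cL_t(y)$ with out-degrees $O(\ln^2k)$. Let $\cE_m$ be the event that $Y\in\cD_m$, that the edge $\{m,m+e_i\}$ lies inside $\cL_t(Y^*)$, and that it is directed away from $m$ there.

If $W_m(y)>0$, then $W_{m+e_i}(y)\le\eta^{-t}W_m(y)$. From the definition of $\psi_\theta$ it follows that $\nu_{m,i}(y)\le CtW_m(y)/\Omega$. For each $y$, only $O(\ln^2k)$ values of $i$ are compatible with $\cE_m$. Therefore
\[
\Pr(\cE_m,\ Y^*=y)\le\frac{Ct\ln^2k}{k\Omega}\,W_m(y),
\]
which implies \eqref{eq:density}.

Finally we bound $a_m=\Pr(\cE_m)$ from below. Fix an edge $\{m,m'\}$ in direction $i$. Since $\nu_{m,i}=\nu_{m',i}$, the experiments for $m$ and $m'$ can be coupled so that they share $Y^*$. With probability at least $P_m+P_{m'}-1$, both ordinary outputs lie in their decoding regions. Then both ends of the edge are in $\cL_t(Y^*)$, so one of $\cE_m$ and $\cE_{m'}$ occurs. Averaging over the edges gives
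\[
\avg a_m\ge\avg P_m-\tfrac12\ge\gamma .
\]

Multiply the conclusion of Lemma~\ref{lem:plant} by $a_m$, and use $a_m\le P_m\le1$. By convexity and \eqref{eq:Q},
\[
\avg p_r(m)\ge\tfrac12\avg a_m^3-\frac{\avg[P_mQ_m]}{r}-o(1)\ge\tfrac12\gamma^3-o(1).
\]
For large $k$ this contradicts \eqref{eq:small}.
\end{IEEEproof}

\section{Concluding Remarks}\label{sec:conc}

Theorem~\ref{thm:conv} allows any polynomial length, while Theorem~\ref{thm:exist} works at every rate below capacity. To second order, then, lowering the rate does not improve update-efficiency.

Three questions remain open. First, for unrestricted codes we have not reduced the remainder $O(\ln\ln\ln k)$ to a constant, as we did for linear codes. Second, for error probabilities in $[1/2,1)$, our bounds place the second-order coefficient only between $\kappa$ and $\kappa+1$. The proof of Theorem~\ref{thm:conv}(a) needs both ends of an edge to be decoded correctly at once, and this is the only use of $\epsilon<1/2$. Third, our codes are random and their decoder is exhaustive. We do not know explicit, efficiently decodable codes with the same second-order term.

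\end{document}
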